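\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acy}{\mathrm{acy}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\begin{center}
{\bf\Large Congruence extension for Stallings' free subgroups,\\ and Levine's two closures of a free group}
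\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $H$ be a finitely generated group with $H_2(H;\Z/2)=0$. We show that elements which are independent in $H_1(H;\Z/2)$ generate a free subgroup with the congruence extension property. This gives a theorem of Kervaire--Laudenbach type, over arbitrary groups, with no bound on the number of equations. We also show that the acyclic closure of a non-abelian free group of finite rank is not finitely normally generated. It therefore differs from Levine's algebraic closure.
\end{abstract}

\begin{center}
{\bf Keywords}\\
Equations over groups, homology localization, algebraic closure,\\ Hermitian form, unitary representation
\end{center}

\tableofcontents

\section{Introduction}

Low-dimensional homology controls the nilpotent quotients of a group. Call a homomorphism \emph{2-connected} if it is bijective on $H_1$ and surjective on $H_2$. Stallings \cite{Sta} proved that such a map induces isomorphisms on all lower central quotients. In particular, a 2-connected map $F\to H$ from a free group is injective. Maps of this kind come from string links, homology cylinders, their concordances, and links of spheres in higher dimensions.

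To treat all these maps at once, Levine \cite{Lev1,Lev2} introduced two closures of a group; they are versions of Vogel's homology localization. The \emph{acyclic closure} $F^{\acy}$ is a limit of 2-connected maps from $F$ to finitely presented groups. The \emph{algebraic closure} $F^{\alg}$ uses only the maps whose image normally generates. The first is suited to homology cobordism, and the second to links in the standard sphere. Both have the same nilpotent quotients as $F$. The two notions have been kept side by side ever since; see \cite{Cha}, \cite[\S4]{Sak}, \cite[\S2.1]{CO1}, \cite[\S2.1]{CO2} and \cite[\S4]{AIP}. To our knowledge, the following question has remained open.
\begin{quote}
(A) Are $F^{\alg}$ and $F^{\acy}$ the same group? In particular, does $F$ normally generate $F^{\acy}$?
\end{quote}
The quotient of $F^{\acy}$ by the normal closure of $F$ is perfect, so it cannot be detected by nilpotent or solvable quotients. This leads to a broader question.
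\begin{quote}
(B) Let $F\to H$ be 2-connected, with $H$ finitely generated. Does \emph{every} quotient of $F$ embed in the corresponding quotient of $H$?
\end{quote}

Question (B) contains the Kervaire conjecture. Indeed, if $H$ is obtained from $F$ by adding equally many generators and relators, then (B) asks whether unimodular systems of equations are solvable over every group. Solvability of nonsingular systems was proved over finite groups by Gerstenhaber and Rothaus \cite{GR}, over locally indicable groups by Howie \cite{How}, and over hyperlinear groups by Pestov \cite{Pes}; see also \cite{Kly,NT}. Two recent preprints of OpenAI \cite{OAI1,OAI2} prove it over all groups, and this has been applied to Whitehead's asphericity conjecture \cite{Wh}.

A nonsingular system, however, never has more equations than unknowns, whereas the group $H$ in (B) may need many more relators. For example, it may be the fundamental group of a complex in which 3-cells cancel the extra 2-cells in homology. Finitely generated parafree groups are now known to have trivial $H_2$, cohomological dimension at most two, and finite classifying spaces \cite{Par1,Par2}. We do not know how to obtain nonsingular presentations from these properties, and we do not use them.

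\medskip

In this paper we answer both questions. The answer to (B) is yes, and it suffices that $F\to H$ induce an isomorphism of pro-2 completions (Theorem \ref{main}). Consequently, a system of arbitrarily many equations which is uniquely solvable in every finite 2-group, for all values of the coefficients, is solvable over every group (Corollary \ref{coreq}). The answer to (A) is no in every finite rank at least two: the group $F^{\acy}$ is not normally generated by any finite set. Moreover, every countable group embeds in a quotient of $F^{\acy}/\nc{F}$ (Theorem \ref{closure}).

Here is the outline of the method. Suppose that a product of conjugates of words $w_1,\dots,w_r\in F$ is trivial in $H$; that is, the words bound a planar surface over $H$. From the letters of the words alone, we write down a Hermitian form which is affine in the Cayley coordinates of a unitary representation of $F$. The surface provides many negative vectors of this form at every representation that extends to $H$. If the representations of $H$ cover those of $F$ with non-zero degree, a coincidence theorem then produces one non-positive subspace which is independent of the representation. This subspace is still non-positive when the matrices are replaced by operators, so it can be used in the von Neumann algebra of any quotient of $F$.

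Several ingredients come from earlier work. Degree arguments on unitary groups go back to \cite{GR}. The idea of detecting a group element by the trace of the phase of a unitary operator, in combination with the topology of finite-dimensional unitary groups, is due to \cite{OAI1,OAI2}. The relation between phases and signatures of twisted cup products is classical \cite{APS}. Levine \cite{Lev3,Lev4} studied unitary representations in connection with 2-connected maps, and we claim no priority for extending finite-dimensional representations as such. The main new step is the coincidence argument of \S\ref{sscoin}--\S\ref{sstrans}, which needs no presentation of $H$.

\medskip

Section 2 defines the Hermitian forms and states the embedding theorems. Section 3 treats the two closures. Section 4 gives examples and discusses the hypotheses. The remaining proofs are in Section 5.

\medskip\noindent
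{\bf Notation.} We write $F$ for the free group on $x_1,\dots,x_k$, where $1\le k<\infty$, and $\nc{S}$ for the normal closure of a set $S$. For a finitely generated group $H$, put $R_N(H)=\Hom(H,U(N))$. This is a compact real algebraic set, and $\one\in R_N(H)$ is the trivial representation. Thus $R_N(F)=U(N)^k$ is a closed connected manifold of dimension $D=kN^2$. The space of Hermitian $N\times N$ matrices is $\Herm_N$.

\section{Results; embedding theorems over arbitrary groups}

We fix terminology in \S\ref{ssdef} and state the results in \S\ref{ssstate}.

\subsection{Preliminary; three properties of a homomorphism, and a Hermitian form}\label{ssdef}

\begin{defn}
Let $H$ and $H'$ be finitely generated groups.
\begin{enumerate}
\item A homomorphism $f:F\to H$ \emph{extends congruences} if $F/K\to H/\nc{f(K)}$ is injective for every normal subgroup $K$ of $F$.
\item A homomorphism $H'\to H$ is a \emph{pro-2 equivalence} if it induces an isomorphism of pro-2 completions.
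\item A homomorphism $f:F\to H$ is \emph{essential} over a field $\Bbbk$ if, for every $N\geq1$, the restriction $f^*:R_N(H)\to R_N(F)$ induces a non-zero map on $H^D(\,\cdot\,;\Bbbk)$.
\end{enumerate}
\end{defn}

The first property says that $f$ is injective and that $f(F)$ has the congruence extension property. The second says that $\Hom(H,G)\to\Hom(H',G)$ is bijective for every finite 2-group $G$. By the mod 2 version of Stallings' theorem \cite{Sta}, it holds whenever the map is bijective on $H_1(\,\cdot\,;\FF)$ and surjective on $H_2(\,\cdot\,;\FF)$.

Next we define the form used in the proofs. The Cayley transform and its inverse are
\[
C(h)=(1+ih)(1-ih)^{-1},\qquad \kappa(U)=i(1-U)(1+U)^{-1}.
\]
They exchange bounded self-adjoint operators with unitaries whose spectrum omits $-1$. Note that $C(-h)=C(h)^{-1}$. The \emph{cyclic shift with weights} $g_1,\dots,g_n$ is the operator
\[
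(v_1,\dots,v_n)\longmapsto(g_1v_2,\ \dots,\ g_{n-1}v_n,\ g_nv_1).
\]

Take non-empty words $w_1,\dots,w_r$ in the letters $x_j^{\pm1}$, of lengths $n_1,\dots,n_r$, and complex numbers $\lambda_1,\dots,\lambda_r\neq\pm1$ of modulus one. Put $n=\sum n_i$, and index the coordinates of $\C^n$ by the positions of the letters. Let $\sigma$ be the direct sum over $i$ of the cyclic shifts of length $n_i$ with weights $1,\dots,1,\lambda_i$. Since $-1$ is not an eigenvalue of $\sigma$, we may put $T=\kappa(\sigma)$. Let $E_j$ be the diagonal matrix with entry $\pm1$ at each occurrence of $x_j^{\pm1}$, and $0$ elsewhere. For self-adjoint operators $h=(h_1,\dots,h_k)$, define
\begin{equation}\label{form}
L(h)=T\otimes1+\sum_{j=1}^kE_j\otimes h_j .
\end{equation}

\subsection{Statements of the main theorems}\label{ssstate}

\begin{thm}\label{main}
Let $H$ be a finitely generated group whose pro-2 completion is a free pro-2 group; this holds, for example, if $H_2(H;\FF)=0$. Let $f:F\to H$ be injective on $H_1(\,\cdot\,;\FF)$. Then $f$ extends congruences.

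Consequently, for every group $A$ and all $a_1,\dots,a_k\in A$, the natural map
\[
A\longrightarrow (A*H)/\nc{a_1^{-1}f(x_1),\dots,a_k^{-1}f(x_k)}
\]
is injective.
\end{thm}

We restate the theorem in terms of equations and in terms of complexes.

\begin{cor}\label{coreq}
Let $\Sigma$ be any set of words in $x_1,\dots,x_k,t_1,\dots,t_l$. Suppose that, for every finite 2-group $G$ and every $a\in G^k$, the system
\[
w(a,t)=1\qquad(w\in\Sigma)
\]
has exactly one solution $t\in G^l$. Then, for every group $A$ and every $a\in A^k$, the system has a solution in a group containing $A$.
\end{cor}

\begin{proof}
The hypothesis says that $F\to\langle x,t\mid\Sigma\rangle$ is a pro-2 equivalence.
\end{proof}

\begin{cor}\label{cortop}
Let $W$ be a finite connected complex of any dimension, and let $G\subset W$ be a connected graph which is a subcomplex, with $H_2(W,G;\FF)=0$. Then, for every cellular map from $G$ to a connected complex $X$, the homomorphism $\pi_1(X)\to\pi_1(X\cup_GW)$ is injective.
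\end{cor}

\begin{proof}
The exact sequence of the pair shows that $H_2(W;\FF)=0$ and that $H_1(G;\FF)\to H_1(W;\FF)$ is injective. Hence Theorem \ref{main} applies to $\pi_1(G)\to\pi_1(W)$, and van Kampen's theorem gives the claim. (If $G$ is a tree, the claim is obvious.)
\end{proof}

Theorem \ref{main} follows from two independent results. The first passes from unitary matrices to arbitrary groups.

\begin{thm}\label{transfer}
Let $H$ be finitely generated. If $f:F\to H$ is essential over some field, then $f$ extends congruences.
\end{thm}

The second verifies the hypothesis of the first. We state it in the relative form needed in Section \ref{secclosure}.

\begin{prop}\label{degree}
Let $f:F\to H'$ and $g:H'\to H$ be pro-2 equivalences of finitely generated groups, and let $N\ge1$.
\begin{enumerate}
\item[(i)] The map $f^*:R_N(H')\to R_N(F)$ takes an open neighbourhood of $\one$ homeomorphically onto an open neighbourhood of $\one$.
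\item[(ii)] The map induced by $g^*$,
\[
H_D(R_N(H);\FF)\longrightarrow H_D\bigl(R_N(H'),R_N(H')\setminus\{\one\};\FF\bigr)\cong\FF ,
\]
is surjective.
\end{enumerate}
In particular (take $H'=F$), every pro-2 equivalence $F\to H$ is essential over $\FF$.
\end{prop}

\section{The two closures of a free group}\label{secclosure}

\subsection{Preliminaries}

Consider a finite system $t_i=w_i$ $(1\le i\le l)$ over a group $G$, where $w_i\in G*\langle t_1,\dots,t_l\rangle$. It is \emph{acyclic} if each $w_i$ has exponent sum zero in each unknown. It is \emph{contractible} if each $w_i$ lies in the normal closure of $G$. The map $G\to G^{\acy}$ is the initial homomorphism from $G$ to a group in which every acyclic system has a unique solution. The map $G\to G^{\alg}$ is defined in the same way from contractible systems. There is a natural map $G^{\alg}\to G^{\acy}$.

We use the following facts, due to Levine \cite{Lev1,Lev2}; for the first two, see also \cite[\S4]{Sak}.
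\begin{enumerate}
\item[(L1)] A 2-connected homomorphism of finitely presented groups induces an isomorphism of acyclic closures.
\item[(L2)] If $G$ is finitely presented, then $G^{\acy}$ is the direct limit of a sequence $G=P_0\to P_1\to\cdots$ of finitely presented groups in which each $G\to P_i$ is 2-connected.
\item[(L3)] The image of $G$ normally generates $G^{\alg}$.
\end{enumerate}
By (L1) and the universal property, each limit map $P_i\to G^{\acy}$ in (L2) is the acyclic closure of $P_i$. Also, if $F\to P$ is 2-connected, then $H_1(P;\Z)\cong\Z^k$ and $H_2(P;\Z)=0$, so $H_2(P;\FF)=0$. Hence $F\to P$ is a pro-2 equivalence when $P$ is finitely generated.

\subsection{Comparison of the closures}

\begin{thm}\label{closure}
Let $F$ be free of finite rank $k\ge2$.
\begin{enumerate}
\item[(i)] For every normal subgroup $K$ of $F$, the map $F/K\to F^{\acy}/\nc{K}$ is injective.
\item[(ii)] The group $F^{\acy}/\nc{F}$ contains every perfect group which has a presentation with $k$ generators and $k$ relators. Every countable group embeds in a quotient of $F^{\acy}/\nc F$.
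\item[(iii)] No finite subset normally generates $F^{\acy}$.
\end{enumerate}
In particular, $F^{\alg}\to F^{\acy}$ is not surjective, and the two groups are not even abstractly isomorphic.
\end{thm}

\begin{proof}
The last sentence follows from (iii) and (L3).

(i) Apply Theorem \ref{main} to each map $F\to P_i$ in (L2), and pass to the limit.

(ii) Let $Q=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$ be perfect. The endomorphism $\varphi:x_j\mapsto r_j$ of $F$ is 2-connected, so by (L1) it extends to an automorphism of $F^{\acy}$. Therefore
\[
F^{\acy}/\nc{F}\ \cong\ F^{\acy}/\nc{r_1,\dots,r_k}.
\]
By (i), the right-hand side contains $Q$, and each quotient of $Q$ embeds in a quotient of it. Now take the relators $x_1^3(x_1x_2)^{-2}$, $x_2^7(x_1x_2)^{-2}$, $x_3,\dots,x_k$. Their exponent matrix has determinant $1$, and $Q$ maps onto the $(2,3,7)$ triangle group. This triangle group is non-elementary hyperbolic, so every countable group embeds in one of its quotients \cite{Ol}.

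(iii) A finite subset of $F^{\acy}$ lies in the image of one of the groups $P=P_i$ in (L2). We will construct a non-trivial homomorphism $F^{\acy}\to U(2)$ which is trivial on $P$.

For an integer $d\geq 1$, consider the open set
\[
O_d=\{(e^{i\xi_1/d},\dots,e^{i\xi_k/d})\mid \xi_j\in\Herm_2,\ \|\xi_j\|<\pi\}\subset R_2(F).
\]
By Proposition \ref{degree}(i), for large $d$ there is an open neighbourhood $O$ of $\one$ in $R_2(P)$ which maps homeomorphically onto $O_d$. Fix such a $d$. Put $r_1=a^3(ab)^{-2}$ and $r_2=b^5(ab)^{-2}$, and let
\[
P'=\langle P,a,b\mid r_1=x_1^d,\ r_2=x_2^d\rangle .
\]
The exponent matrix in $a,b$ has determinant $-1$. Hence $P\to P'$ is 2-connected, and $(P')^{\acy}=F^{\acy}$ by (L1).

Let $\Omega\subset R_2(P')$ be the open set of representations whose restriction to $P$ lies in $O$. On $\Omega$, the matrices $x_1$ and $x_2$ are the principal $d$-th roots of $r_1$ and $r_2$. Thus the coordinates $(a,b,x_3,\dots,x_k)$ identify $\Omega$ with the open subset of $U(2)^k$ on which $r_1,r_2$ have no eigenvalue $-1$ and $x_3,\dots,x_k$ are as in $O_d$. In particular, $\Omega$ is a manifold of dimension $D=4k$.

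The binary icosahedral group $\langle a,b\mid r_1,r_2\rangle$ is a subgroup of $SU(2)$. Together with the trivial representation of $P$, it defines a point $\rho\ne\one$ of $\Omega$.

We claim that $\rho$ and $\one$ lie in the same component of $\Omega$. It suffices to show that $\{r_1=-1\}$ and $\{r_2=-1\}$ have codimension at least two in $SU(2)^2$. In the coordinates $(a,c)$ with $c=ab$, the first set is $\{a^3=-c^2\}$. At each of its points, either $a$ and $c$ commute, or both $a^3$ and $c^2$ are central. Each alternative defines a semialgebraic set of dimension at most $4$. The same argument, in the coordinates $(b,c)$, applies to the second set. This proves the claim.

Write $(P')^{\acy}=\varinjlim P'_i$ as in (L2). By Proposition \ref{degree}(ii), some class in $H_D(R_2(P'_i);\FF)$ has an image in $H_D(R_2(P');\FF)$ whose local coefficient at $\one$ is non-zero. The local coefficient of a homology class is locally constant on the manifold $\Omega$, so it is non-zero at $\rho$ too. Hence $\rho$ lies in the image of $R_2(P_i')$.

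The extensions of $\rho$ to the groups $P_i'$ thus form an inverse system of non-empty compact Hausdorff spaces. A point of its inverse limit is the required homomorphism.
\end{proof}

\begin{cor}
If a finitely generated group $G$ maps onto a non-abelian free group, then $G^{\acy}$ is not finitely normally generated, and $G^{\acy}\not\cong G^{\alg}$.
\end{cor}

\begin{proof}
The surjection splits, so $G^{\acy}$ retracts onto the acyclic closure of the free group.
\end{proof}

This applies to closed orientable surface groups of genus at least two, and to the groups of boundary links with at least two components.

\section{Examples}

Nothing in this section is used in the proofs.

\subsection{Links and nonsingular systems}

\begin{exa}[Links of spheres]
Let $H$ be the group of a smooth $k$-component link of $q$-spheres in $S^{q+2}$, where $q\ge2$. By Alexander duality, $H_2(H;\FF)=0$, and the meridians form a basis of $H_1(H;\FF)$. Hence, for any choice of based meridians, every quotient of the free group on the meridians embeds in the corresponding quotient of $H$. The same holds for the exterior of a smooth concordance between classical string links. No restriction on the handles of the exterior is needed.
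\end{exa}

\begin{exa}[Nonsingular systems]
Theorem \ref{main} covers the finite systems whose exponent vectors are independent modulo $2$. Theorem \ref{transfer} covers all finite nonsingular systems, and so gives another proof of the theorem of \cite{OAI2}.

Indeed, after adding equations of the form $t_i=1$, we may take $H=\langle x,t_1,\dots,t_l\mid r_1,\dots,r_l\rangle$ with a nonsingular exponent matrix in $t$. By \cite{GR}, the self-map $(x,t)\mapsto(x,r(x,t))$ of $U(N)^{k+l}$ has non-zero degree. So $\alpha\smile\beta\neq0$, where $\alpha$ and $\beta$ are the pull-backs under $x$ and $r$ of the top rational classes. The class $\beta$ vanishes on the complement of $R_N(H)=r^{-1}(1)$. Hence $\alpha$ cannot vanish on a neighbourhood of $R_N(H)$. Since $R_N(H)$ is a deformation retract of a neighbourhood, $F\to H$ is essential over $\Q$.
\end{exa}

\subsection{The role of the hypotheses}

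\begin{exa}[Finite generation]
Let $H$ be the pro-2 completion of the free group $F=\langle a,b\rangle$, regarded as an abstract group. It is its own pro-2 completion. The elements $r_1=a^3(ab)^{-2}$ and $r_2=b^5(ab)^{-2}$ generate $H$ topologically, so every element of $[H,H]$ has the form $[g_1,r_1][g_2,r_2]$; for both facts see \cite[Chapter 1]{DDMS}. Thus $H/\nc{r_1,r_2}$ is abelian, while $F/\nc{r_1,r_2}$ is the binary icosahedral group. Hence finite generation cannot be omitted from Theorem \ref{main}.
\end{exa}

\begin{exa}[Freeness of the source]
In Corollary \ref{cortop}, the graph cannot be replaced by a 2-complex. Take $X=G$ to be an acyclic 2-complex with non-trivial fundamental group, and $W$ its cone.
\end{exa}

\begin{rem}
The prime $2$ enters through the mod $2$ fundamental class of a real algebraic set. We do not know whether Theorem \ref{main} holds with an odd prime, or with $\Q$, in its place.
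\end{rem}

\section{Proofs of Theorems \ref{main} and \ref{transfer}}

In \S\ref{ssphase} we compute the index of the form \eqref{form}. In \S\ref{sscoin} and \S\ref{sstrans} we prove Theorem \ref{transfer}. Proposition \ref{degree} and Theorem \ref{main} are proved in \S\ref{ssdeg}.

\subsection{Preliminary; phases and negative indices}\label{ssphase}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We give $M_n(\M)$ the trace $\Tr=\tr\otimes\tau$, so that $\Tr1=n$. The cases we need are $\C$, $M_N(\C)$ and group von Neumann algebras. For a unitary $U$ and a self-adjoint $B$, put
\[
\ell(U)=\Tr\theta(U),\qquad \nu(B)=\Tr 1_{(-\infty,0)}(B),
\]
where $\theta(e^{2\pi it})=t$ for $0\le t<1$.

We recall the min--max principle. If $e$ is a projection and $eBe\le c\,e$, then
\begin{equation}\label{minmax}
\Tr 1_{(-\infty,c]}(B)\ge\Tr e,
\end{equation}
because the ranges of $e$ and $1_{(c,\infty)}(B)$ meet only in $0$. Also, if $S$ is invertible, the range projection of $Se$ has the same trace as $e$.

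The next lemma is a version of the usual formula for the Maslov index.

\begin{lem}\label{phase}
Let $a,b\in M_n(\M)$ be self-adjoint, and suppose that $1$ is not an eigenvalue of $C(a)C(b)$. Then $\ker(a+b)=0$, and
\[
\nu(a+b)=\ell\bigl(C(a)C(b)\bigr)-\frac1\pi\Tr(\arctan a+\arctan b).
\]
\end{lem}

\begin{proof}
Put $U=C(a)$ and $V=C(b)$. For $0<s\le1$, let $a_s=\kappa(sU)$. Then $(1-ia_s)sU=1+ia_s$ and $V(1-ib)=1+ib$, so
\begin{equation}\label{factor}
(1-ia_s)(1-sUV)(1-ib)=-2i(a_s+b).
\end{equation}
The case $s=1$ shows that $\ker(a+b)=0$.

For an operator $X$ whose real part is positive and invertible, put $\Arg X=\operatorname{Im}\Tr\log X$, using the principal logarithm. Along a smooth path of such operators, the derivative of $\Tr\log X$ is $\Tr(X^{-1}X')$. Suppose that an identity $X_1X_2X_3=X_4$ can be smoothly deformed, through identities among such operators, to one among positive operators. It follows that $\Arg X_1+\Arg X_2+\Arg X_3=\Arg X_4$.

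We apply this twice. First, let $P$ be positive and invertible, and let $B$ be self-adjoint. Write $P-iB=P^{1/2}(1-iP^{-1/2}BP^{-1/2})P^{1/2}$ and scale $B$ to $0$. This gives
\begin{equation}\label{argP}
\Arg(P-iB)=-\Tr\arctan(P^{-1/2}BP^{-1/2}).
\end{equation}
Second, for $s<1$ the real part of $-ia_s$ is $P_s=(1-s^2)|1+sU|^{-2}$, which is positive and invertible. So all four operators in \eqref{factor} have positive invertible real part. Scaling $(a,b)$ to $(0,0)$ gives
\begin{equation}\label{argsum}
\Arg(1-ia_s)+\Arg(1-sUV)+\Arg(1-ib)=\Arg(P_s-iB_s),
\end{equation}
where $B_s=\operatorname{Re}a_s+b$.

Let $s\to1$. Then $a_s\to a$, $P_s\to0$ and $B_s\to B:=a+b$ in norm. We have $\operatorname{Im}\log(1-e^{2\pi it})=\pi(t-\frac12)$ for $0<t<1$. By bounded convergence, the left side of \eqref{argsum} tends to
\[
-\Tr\arctan a+\pi\ell(UV)-\frac{\pi n}2-\Tr\arctan b .
\]
For the right side, fix $\delta>0$, and put $e_-=1_{(-\infty,-\delta]}(B)$ and $e_+=1_{[\delta,\infty)}(B)$. For $s$ near $1$, the form $P_s^{-1/2}B_sP_s^{-1/2}$ is at most $-\delta/(2\|P_s\|)$ on the unit vectors in the range of $P_s^{1/2}e_-$. It is at least $\delta/(2\|P_s\|)$ on those in the range of $P_s^{1/2}e_+$. By \eqref{minmax}, spectral mass at least $\Tr e_\pm$ therefore tends to $\pm\infty$. Since $\ker B=0$, we have $\Tr e_-+\Tr e_+\to n$ as $\delta\to0$. So, by \eqref{argP}, the right side of \eqref{argsum} tends to $\pi\nu(B)-\pi n/2$. The formula follows.
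\end{proof}

\begin{lem}\label{shift}
Let $S$ be a cyclic shift with unitary weights $g_1,\dots,g_n\in\M$ whose product is a scalar $\lambda\ne\pm1$. Then
\begin{equation}\label{shift0}
\nu(\kappa(S))=\ell(\lambda)+\frac{n-1}2-\frac1\pi\Tr\arctan\kappa(S).
\end{equation}
Let $a=\operatorname{diag}(a_1,\dots,a_n)$ be self-adjoint, and suppose that $1$ is not an eigenvalue of $W=C(a_1)g_1\cdots C(a_n)g_n$. Then $\ker(\kappa(S)+a)=0$, and
\begin{equation}\label{shift1}
\nu(\kappa(S)+a)=\nu(\kappa(S))+\ell(W)-\ell(\lambda)-\frac1\pi\sum_{p=1}^n\tau(\arctan a_p).
\end{equation}
\end{lem}

\begin{proof}
Since $S^n=\lambda$, the operator $\kappa(S)$ is defined. The operator $S_a=C(a)S$ is the cyclic shift with weights $C(a_p)g_p$. It is conjugate to $\zeta S_a$ for every $n$-th root of unity $\zeta$. Its $n$-th power is diagonal, with entries conjugate to $W$. So the spectral measure of $S_a$ is obtained from that of $W$ by replacing each phase $t$ by the $n$ phases $(t+j)/n$, where $0\le j<n$. Hence $1$ is not an eigenvalue of $S_a$, and $\ell(S_a)=\ell(W)+(n-1)/2$. Now apply Lemma \ref{phase} to the pairs $(0,\kappa(S))$ and $(a,\kappa(S))$.
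\end{proof}

Return to the form \eqref{form}, with $h_j\in\M$, and put $u_j=C(h_j)$. Suppose that $w_1\cdots w_r\in[F,F]$ and that no $\lambda_iw_i(u)$ has eigenvalue $1$. We add up \eqref{shift1} over the $r$ words. The arctangent terms cancel, because every $x_j$ has total exponent sum zero. We obtain $\ker L(h)=0$ and
\begin{equation}\label{index}
\nu(L(h))=\nu(T)+\sum_{i=1}^r\bigl(\ell(\lambda_iw_i(u))-\ell(\lambda_i)\bigr).
\end{equation}

\subsection{A coincidence lemma}\label{sscoin}

In this subsection, cohomology is singular, with coefficients in a field.

\begin{lem}\label{coin}
Let $B\subset\R^d$ be a closed ball about $0$ for some norm. Let $Y$ be a metric space, and let $\phi:Y\to\R^d$ be a continuous map such that
\[
\phi^*:H^d(\R^d,\R^d\setminus B)\longrightarrow H^d(Y,Y\setminus\phi^{-1}B)
\]
is non-zero. Let $\mathcal E\to Y$ be a complex vector bundle of rank $e\ge1$, with projective bundle $p:\mathbb P\to Y$. Let $\Phi:\mathcal E\to\C^{e-1}$ be continuous and linear on fibres, and let $\Theta:\mathbb P\to B$ be continuous. Then there is a point $[v]\in\mathbb P$ with
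\[
\Phi(v)=0\qquad\text{and}\qquad\phi(p[v])=\Theta[v].
\]
\end{lem}

\begin{proof}
Put $\mathbb P_\infty=(\phi p)^{-1}(\R^d\setminus B)$. Let $\omega\in H^d(\mathbb P,\mathbb P_\infty)$ be the pull-back of a generator, and let $t\in H^2(\mathbb P)$ be the first Chern class of the tautological line bundle. By the Leray--Hirsch theorem for the pair $(Y,Y\setminus\phi^{-1}B)$, we have $\omega\smile t^{e-1}\neq0$.

Consider the open sets $O_1=\{\phi p\ne\Theta\}$ and $O_2=\{\Phi\ne0\}$ of $\mathbb P$. The homotopy $\phi p-s\Theta$, for $0\le s\le1$, has no zero on $\mathbb P_\infty$. Hence $\omega$ is the restriction of a class in $H^d(\mathbb P,O_1)$, namely the pull-back by $\phi p-\Theta$ of a generator of $H^d(\R^d,\R^d\setminus0)$.

On $O_2$, the map $\Phi$ identifies the tautological bundle with a pull-back from $\C P^{e-2}$. (If $e=1$, then $O_2$ is empty.) Hence $t^{e-1}$ comes from $H^{2e-2}(\mathbb P,O_2)$.

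So the non-zero class $\omega\smile t^{e-1}$ comes from $H^*(\mathbb P,O_1\cup O_2)$, and therefore $O_1\cup O_2\neq\mathbb P$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}\label{sstrans}

Let $f:F\to H$ be essential. Suppose that non-empty words $w_1,\dots,w_r$ and elements $c_1,\dots,c_r\in H$ satisfy
\begin{equation}\label{planar}
c_1f(w_1)c_1^{-1}\cdots c_rf(w_r)c_r^{-1}=1 .
\end{equation}
The map $R_1(H)\to R_1(F)$ is surjective, since it is non-zero on top cohomology. So every character of $F$ kills $w_1\cdots w_r$, which means that $w_1\cdots w_r\in[F,F]$.

Choose $\lambda_1,\dots,\lambda_r$ as in \S\ref{ssdef}, such that $\Lambda=\lambda_1\cdots\lambda_r$ also differs from $\pm1$. Define the integer
\[
m=\nu(T)+\ell(\Lambda)-\sum_{i=1}^r\ell(\lambda_i).
\]
Call a subspace $V\subset\C^n$ \emph{admissible} if the forms $E_1,\dots,E_k$ vanish on $V$ and the form $T$ is non-positive on $V$.

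\begin{prop}\label{admissible}
There is an admissible subspace of dimension at least $m$.
\end{prop}

\begin{proof}
Suppose that there is none. Then $m\geq1$. Fix $N>(m-1)n$.

\medskip\noindent
\emph{Step 1: joining the $r$ cycles.}
Let $\sigma'$ be the single cyclic shift on $\C^n$ with the same list of weights as $\sigma$. Thus the weight is $\lambda_i$ at the last letter of $w_i$, and $1$ elsewhere. Put $T'=\kappa(\sigma')$. Let $\Pi$ be the orthogonal projection onto the positive spectral subspace of $T-T'$, and let $q$ be its rank. We claim that
\begin{equation}\label{count}
\nu(T')-q\ge m .
\end{equation}
The matrix $\sigma'\sigma^{-1}$ is the identity, except on the $r$ coordinates belonging to last letters. There it is a cyclic shift whose weights $\lambda_i\lambda_{i+1}^{-1}$ have product $1$. So, for small $\epsilon>0$, the matrix $e^{2\pi i\epsilon}\sigma'\sigma^{-1}$ has no eigenvalue $1$, and $\ell(e^{2\pi i\epsilon}\sigma'\sigma^{-1})=(r-1)/2+n\epsilon$.

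Apply Lemma \ref{phase} to $a=\kappa(e^{2\pi i\epsilon}\sigma')$ and $b=-T$, and let $\epsilon\to0$. Negative eigenvalues persist under small perturbations, so
\[
q=\nu(T'-T)\le\frac{r-1}2-\frac1\pi\Tr(\arctan T'-\arctan T).
\]
On the other hand, \eqref{shift0} gives
\begin{align*}
\nu(T')&=\ell(\Lambda)+\frac{n-1}2-\frac1\pi\Tr\arctan T',\\
\nu(T)&=\sum_i\ell(\lambda_i)+\frac{n-r}2-\frac1\pi\Tr\arctan T.
\end{align*}
Together these prove \eqref{count}. In particular, $m\le n$.

\medskip\noindent
\emph{Step 2: a bundle of negative vectors.}
Let $Z^\circ\subset R_N(H)$ be the open set of those $z$ for which no $z(f(x_j))$ has eigenvalue $-1$. For $z\in Z^\circ$, put $h_j(z)=\kappa(z(f(x_j)))$. Let $G_z$ be the unitary operator on $\C^n\otimes\C^N$ which acts by $z(c_i)$ at every position of the word $w_i$. Define
\[
L'_z=G_z^{-1}(T'\otimes1)G_z+\sum_jE_j\otimes h_j(z).
\]
The operator $G_z^{-1}(\sigma'\otimes1)G_z$ is a cyclic shift. Its weight at the last letter of $w_i$ is $\lambda_iz(c_i^{-1}c_{i+1})$, where $c_{r+1}=c_1$, and its other weights are $1$. The product of the weights is $\Lambda$. By \eqref{planar}, the operator $W$ of Lemma \ref{shift} is
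\[
W=\prod_{i=1}^r\lambda_i\,z\bigl(f(w_i)c_i^{-1}c_{i+1}\bigr)=\Lambda .
\]
The arctangent terms in \eqref{shift1} cancel as before. Hence $L'_z$ is invertible and has exactly $N\nu(T')$ negative eigenvalues. Its negative spectral subspaces $\mathcal N_z$ therefore form a vector bundle of rank $N\nu(T')$ over $Z^\circ$.

Since $G_z$ commutes with $T\otimes1$, we have $L(h(z))-L'_z=G_z^{-1}((T-T')\otimes1)G_z$. Consequently,
\begin{equation}\label{negative}
y\in\mathcal N_z,\quad(\Pi\otimes1)G_zy=0\quad\Longrightarrow\quad\langle L(h(z))y,y\rangle\le0 .
\end{equation}

\medskip\noindent
\emph{Step 3: parameters which make a given vector positive.}
Regard $v\in\C^n\otimes\C^N$ as an $n\times N$ matrix. Define Hermitian $N\times N$ matrices
\[
\mu_0(v)=(v^*Tv)^{\mathsf t},\qquad\mu_j(v)=(v^*E_jv)^{\mathsf t}\quad(1\le j\le k).
\]
Then $\langle(T\otimes b)v,v\rangle=\tr(\mu_0(v)b)$ and $\langle(E_j\otimes b)v,v\rangle=\tr(\mu_j(v)b)$.

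If $\mu_0(v)\le0$ and $\mu_1(v)=\dots=\mu_k(v)=0$, then the column space of $v$ is admissible, so $v$ has rank at most $m-1$. The matrices of rank at most $m-1$ form a complex algebraic cone of dimension at most $(m-1)(N+n)<mN$. Hence there is a complex linear subspace $X\subset\C^n\otimes\C^N$, of codimension less than $mN$, which meets this cone only in $0$.

Write $\mu_0(v)_+$ for the positive part of $\mu_0(v)$. By the choice of $X$, the function
\[
\psi(v)=\tr\bigl(\mu_0(v)_+^2\bigr)+\sum_{j=1}^k\tr\bigl(\mu_j(v)^2\bigr)
\]
is positive on the unit sphere of $X$. By compactness, there is $\delta>0$ such that $\psi+\delta\tr\mu_0$ is also positive there. For a unit vector $v\in X$, put
\[
b(v)=(\mu_0(v)_++\delta)^{1/2},\qquad\beta_j(v)=b(v)^{-1}\mu_j(v)\,b(v)^{-1}.
\]
Then the vector $y=(1\otimes b(v))v$ satisfies
\begin{equation}\label{positive}
\langle L(\beta(v))y,y\rangle=\tr\bigl(\mu_0(v)b(v)^2\bigr)+\sum_{j=1}^k\tr\bigl(\mu_j(v)^2\bigr)=\psi(v)+\delta\tr\mu_0(v)>0 .
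\end{equation}
The map $\Theta[v]=(\beta(v),\log b(v))$ is well defined and continuous on the projective space of $X$. By Tietze's theorem, we extend it to a continuous map
\[
\Theta:\mathbb P(\C^n\otimes\C^N)\longrightarrow\Herm_N^k\times\Herm_N .
\]
Its image lies in a product $B=B_1\times B_2$ of closed balls about $0$.

\medskip\noindent
\emph{Step 4: the coincidence.}
Put $Y=Z^\circ\times\Herm_N$ and $\phi(z,\eta)=(h(z),\eta)$. We check the hypothesis of Lemma \ref{coin}. The Cayley transform embeds $\Herm_N^k$ as an open cell of $R_N(F)$, and the generator of $H^D(R_N(F),R_N(F)\setminus C(B_1))$ maps to the top class of $R_N(F)$. Since $f$ is essential, the pull-back of this generator is non-zero. By excision, it is a non-zero element of $H^D(Z^\circ,Z^\circ\setminus h^{-1}B_1)$. Its cross product with the generator of $H^{N^2}(\Herm_N,\Herm_N\setminus B_2)$ is then non-zero, as required.

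Let $\mathcal E\to Y$ be the bundle with fibre $(1\otimes e^{-\eta})\mathcal N_z\subset\C^n\otimes\C^N$ over $(z,\eta)$. The map $\Theta$ induces a map on its projective bundle. On $\mathcal E$, consider the fibrewise linear map
\[
\Phi(v)=\bigl((\Pi\otimes1)G_z(1\otimes e^\eta)v,\ \ v\bmod X\bigr).
\]
It takes values in a fixed vector space of dimension less than $qN+mN$. By \eqref{count}, this dimension is less than the rank $N\nu(T')$ of $\mathcal E$.

Lemma \ref{coin} now gives a point $(z,\eta)$ and a unit vector $v$ in its fibre such that $\Phi(v)=0$ and $(h(z),\eta)=\Theta[v]$. Thus $v\in X$, $h(z)=\beta(v)$ and $e^\eta=b(v)$. The vector $y=(1\otimes b(v))v$ satisfies the hypotheses of \eqref{negative}, and this contradicts \eqref{positive}.
\end{proof}

\begin{cor}\label{ineq}
Let $u_1,\dots,u_k$ be unitaries in any $(\M,\tau)$ whose spectra omit $-1$. If no $\lambda_iw_i(u)$ has eigenvalue $1$, then
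\[
\sum_{i=1}^r\ell(\lambda_iw_i(u))\ \ge\ \ell(\Lambda).
\]
\end{cor}

\begin{proof}
Put $h_j=\kappa(u_j)$. Let $P_V$ be the projection onto an admissible subspace $V$ of dimension at least $m$, and put $e=P_V\otimes1$. Then $eL(h)e=P_VTP_V\otimes1\le0$. Since $\ker L(h)=0$, the inequality \eqref{minmax} gives $\nu(L(h))\ge m$. Now use \eqref{index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $K$ be normal in $F$, and suppose that $g\notin K$ but $f(g)\in\nc{f(K)}$. Then there is a relation \eqref{planar} with $w_1,\dots,w_{r-1}\in K$ and $w_r=g^{-1}$.

Let $\M$ be the group von Neumann algebra of $F/K$, with its canonical trace $\tau$. Write $\bar w\in\M$ for the unitary defined by $w\in F$. Then $\bar w_i=1$ for $i<r$, and $\tau(\bar w_r)=0$.

Put $\epsilon_0=1/(100r)$. By the Borel functional calculus, every unitary in $\M$ is a norm limit of unitaries whose spectra omit $-1$. Choose such unitaries $u_j$ so close to $\bar x_j$ that $\|w_i(u)-\bar w_i\|<\epsilon_0$ for all $i$. Since $w_r(u)$ has at most countably many eigenvalues, we can choose $\epsilon\in(\epsilon_0,2\epsilon_0)$ so that $e^{2\pi ir\epsilon}$ is not one of them. Set
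\[
\lambda_1=\dots=\lambda_{r-1}=e^{2\pi i\epsilon},\qquad\lambda_r=e^{-2\pi ir\epsilon}.
\]
None of $\lambda_1,\dots,\lambda_r,\Lambda$ equals $\pm1$, and $\ell(\Lambda)=1-\epsilon$.

For $i<r$, the spectrum of $\lambda_iw_i(u)$ has all its phases in $(0,2\epsilon)$. So this operator has no eigenvalue $1$, and $\ell(\lambda_iw_i(u))\le2\epsilon$.

For the last word, we use the inequality $t\le1-(1-\cos2\pi t)/2\pi$ on $[0,1]$. Since $|\tau(w_r(u))|<\epsilon_0$, it gives
\[
\ell(\lambda_rw_r(u))\le1-\frac{1-\epsilon_0}{2\pi}.
\]
Corollary \ref{ineq} now yields
\[
\frac{1-\epsilon_0}{2\pi}\le(2r-1)\epsilon<4r\epsilon_0=\frac1{25},
\]
which is false. Hence $F/K\to H/\nc{f(K)}$ is injective.
\end{proof}

\subsection{Proofs of Proposition \ref{degree} and Theorem \ref{main}}\label{ssdeg}

\begin{proof}[Proof of Proposition \ref{degree}]
(i) Let $H'$ be generated by the elements $f(x_j)$ together with $t_1,\dots,t_l$. Since $f$ is surjective on $H_1(\,\cdot\,;\FF)$, there are relators $r_1,\dots,r_l$ of $H'$ whose exponent matrix in $t$ has odd determinant. Put $H_0=\langle x,t\mid r_1,\dots,r_l\rangle$, so that $f$ factors as $F\to H_0\to H'$.

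The map $F\to H_0$ is surjective on $H_1(\,\cdot\,;\FF)$, and hence on pro-2 completions. As the composite is a pro-2 equivalence, both maps are pro-2 equivalences. Thus $J=\ker(H_0\to H')$ dies in every finite 2-group quotient of $H_0$. Finitely generated torsion-free nilpotent groups are residually finite 2-groups \cite{Gru}. So $J$ also dies in every torsion-free nilpotent quotient of $H_0$.

By the implicit function theorem, a neighbourhood of $\one$ in $R_N(H_0)$ is the graph of a real-analytic map $t=t(x)$, defined on a connected open neighbourhood of $\one$ in $R_N(F)$. This gives a homomorphism from $H_0$ to the group $\mathcal G$ of real-analytic germs $(R_N(F),\one)\to(U(N),1)$.

Filter $\mathcal G$ by the order of contact with the constant germ $1$. This filtration is a central series with torsion-free factors and trivial intersection. Hence $J$ maps trivially to $\mathcal G$. By analytic continuation, every element of $J$ is trivial at every point of the graph. So the graph lies in $R_N(H')$, which proves (i).

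\medskip
(ii) All coefficients are in $\FF$. Let $\Gamma=\{\pm1\}^N\times\Z/2$ act on $U(N)$ by conjugation with diagonal sign matrices and by complex conjugation. The fixed subgroup is $\{\pm1\}^N$. This action induces actions on all the representation spaces, and the restriction maps are equivariant.

By (i), applied to $gf$, a small $\Gamma$-invariant semialgebraic open neighbourhood of $\one$ in $R_N(H)$ is a $D$-manifold. Let $Z\subset R_N(H)$ be its real Zariski closure. Then $Z$ is a compact $\Gamma$-invariant real algebraic set of dimension $D$. The sum of the $D$-simplices in a semialgebraic triangulation of $Z$ is a cycle, and its class $[Z]\in H_D(Z)$ does not depend on the triangulation \cite[\S11.3]{BCR}. In particular, $[Z]$ is $\Gamma$-invariant. We show by Borel's localization argument that $[Z]$ has non-zero image.

Since $H^q(Z)=0$ for $q>D$, the top row of the spectral sequence of the Borel construction gives a map
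\[
\int:\ H^*_\Gamma(Z)\longrightarrow H^{*-D}(\Gamma;H^D(Z))\xrightarrow{\ [Z]\ }H^{*-D}(\Gamma).
\]
It is linear over the polynomial ring $H^*(\Gamma)$. In degree $D$, it evaluates the underlying ordinary class on $[Z]$.

By (i), a neighbourhood of $\one$ in $R_N(H')$ is equivariantly homeomorphic to a ball in a linear representation of $\Gamma$. So there is an equivariant Thom class
\[
u\in H^D_\Gamma\bigl(R_N(H'),R_N(H')\setminus\{\one\}\bigr).
\]
Let $\gamma:Z\to R_N(H')$ be the restriction of $g^*$. It is a local homeomorphism at $\one$, so $\gamma^{-1}(\one)=\{\one\}\sqcup S$ with $S$ compact. The set $S$ contains no fixed point of $\Gamma$. Indeed, such a point would be a non-trivial homomorphism $H\to\{\pm1\}^N$ which kills $g(H')$, and $g$ is a pro-2 equivalence.

By excision, $\gamma^*u=u_1+u_S$, where $u_1\in H_\Gamma^D(Z,Z\setminus\{\one\})$ and $u_S\in H^D_\Gamma(Z,Z\setminus S)$. We integrate the images of these classes in $H^*_\Gamma(Z)$. Since $\gamma$ is a local homeomorphism at $\one$, we have $\int u_1=1$.

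To treat $u_S$, note that $Z$ lies in a real linear representation $W$ of $\Gamma$, namely a space of tuples of matrices. The mod $2$ Euler class $\chi\in H^*(\Gamma)$ of $W/W^\Gamma$ is a product of non-zero linear forms, so $\chi\neq0$. The open set $Z\setminus Z^\Gamma$ maps equivariantly to $(W/W^\Gamma)\setminus0$, so $\chi$ vanishes in $H_\Gamma^*(Z\setminus Z^\Gamma)$. This open set contains $S$. By excision, $\chi u_S=0$. Hence $\chi\int u_S=0$, and therefore $\int u_S=0$.

Thus $\langle u,\gamma_*[Z]\rangle=1$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Complete $f(x_1),\dots,f(x_k)$ to a family of elements of $H$ which is a basis of $H_1(H;\FF)$. This extends $f$ to $f':F'\to H$, where $F'$ is a free group of finite rank having $F$ as a free factor.

If $H_2(H;\FF)=0$, then $f'$ is a pro-2 equivalence by Stallings' theorem; in particular, the completion of $H$ is free. In general, $f'$ induces a surjection between free pro-2 groups of the same finite rank. This is an isomorphism, since finitely generated profinite groups are Hopfian.

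By Proposition \ref{degree}, the map $f'$ is essential over $\FF$. By Theorem \ref{transfer}, it extends congruences. Given a normal subgroup $K$ of $F$, apply this to the kernel of $F'\to F\to F/K$, where the first map is the retraction. We find that $F/K$ embeds in a quotient of $H/\nc{f(K)}$. Hence $f$ extends congruences.

For the last assertion, let $K$ be the kernel of the map $F\to A$ given by $x_j\mapsto a_j$. The group in the statement is the amalgamated product of $A$ and $H/\nc{f(K)}$ over their common subgroup $F/K$, so it contains $A$.
\end{proof}

\end{document}
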